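# A short proof of the Fridman–Ma characterization of the ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fridman and Ma proved that, up to biholomorphism, the ball is the only bounded domain in $\mathbb C^n$ in which $n+1$ fixed points are needed to force an automorphism to be the identity. We give a short proof that uses no Lie algebras, no dimension counts and no Bergman metric, and that does not quote the Greene–Krantz theorem.

## 1. Introduction

Let $D\subset\mathbb C^n$ be a bounded domain. A set $E\subset D$ is *determining* if the identity is the only holomorphic automorphism of $D$ fixing every point of $E$. Let $s_0(D)$ be the least cardinality of a determining set. We write $B_r$ for the open ball of radius $r$ about $0$, $S$ for the unit sphere, and $\langle a,b\rangle=\sum a_j\bar b_j$.

**Theorem** (Fridman–Ma [FM, Theorem 1.1]). *Let $D$ be a bounded domain in $\mathbb C^n$, $n\ge1$. If $D$ is biholomorphic to the unit ball, then $s_0(D)=n+1$. Otherwise $s_0(D)\le n$.*

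### Previous work

Fridman, Kim, Krantz and Ma introduced determining sets [FKKM1] and showed that no $n$ points of the ball are determining [FKKM2]. Vigué [V] proved $s_0(D)\le n+1$ for every bounded domain, using H. Cartan's linearizing map.

For $n\ge2$, the proof of the Theorem in [FM] has three parts.

1. Geodesics of the Bergman metric reduce the problem to the linear action of an isotropy group.
2. A subgroup of $U(n)$ that is not transitive on $S$ has a determining set of $n-1$ vectors. This is proved by induction on $n$. The base case examines the Lie subalgebras of $\mathfrak u(2)$ and estimates the dimension of a union of fixed point sets.
3. If the isotropy group is transitive on $S$, then $D$ is biholomorphic to the ball. This is quoted from the main theorem of Greene and Krantz [GK].

Fridman, Ma and Vigué [FMV, Theorem 4.1] extended the Theorem to hyperbolic manifolds. Theirs is the only other proof I know. It follows the same plan, quoting part 2 from [FM] and part 3 from [GK]. The case $n=1$ is called obvious in [FM]. In [FMV] it is deduced from the classification of Riemann surfaces with non-discrete automorphism group.

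### What is new

The contribution is a pair of short arguments that replace parts 2 and 3. The statements they prove are known. To my knowledge, the proofs are new.

* **Lemma 2** replaces part 2 for compact groups, which is all the Theorem needs. It differentiates one invariant function along one great circle, and treats all $n\ge2$ at once.
* **Lemma 3** proves part 3 instead of quoting it. One integral identity and the Cauchy–Schwarz inequality show that Cartan's map is itself a biholomorphism onto a ball. The argument uses boundedness, so it does not reprove [GK] for general manifolds.

Following Vigué, we also use Cartan's map for part 1. The case $n=1$ is proved by a variant of the classical argument on normalizers of Fuchsian groups.

Besides basic function theory and Haar measure, we use three textbook facts.

* **(A)** The stabilizer of a point in the automorphism group of a bounded domain is a compact group in the topology of locally uniform convergence (H. Cartan; see [N, Chapter 5]).
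* **(B)** The automorphism group of the ball is transitive [R, §2.2].
* **(C)** The universal cover of a bounded plane domain is the upper half-plane [FK, Chapter IV]. This is used only for $n=1$.

## 2. Cartan's map

The material in this section is due to Cartan [C] and Vigué [V].

Translate $D$ so that $0\in D$. Let $H$ be the group of automorphisms fixing $0$. It is compact by (A); let $dh$ be its Haar probability measure. Write $h'$ for the derivative of $h\in H$ at $0$. The compact linear group $K=\{h':h\in H\}$ preserves a Hermitian inner product, obtained by averaging. After a linear change of coordinates we may therefore assume $K\subset U(n)$.

Put $M=\sup_{z\in D}|z|$ and
$$F(z)=\int_H (h')^{-1}h(z)\,dh,\qquad z\in D.$$
Then $F$ is holomorphic, $|F|\le M$, $F(0)=0$ and $F'(0)=I$. In particular, $F$ is invertible near $0$. Invariance of Haar measure gives
$$F(h(z))=h'F(z)\qquad(h\in H,\ z\in D).\tag{1}$$

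**Lemma 1.** *Let $L\subset\mathbb C^n$ be a complex subspace of dimension $m$. If $I$ is the only element of $K$ fixing $L$ pointwise, then $s_0(D)\le m+1$.*

*Proof.* Since $F(D)$ contains a neighbourhood of $0$, there are $z_1,\dots,z_m\in D$ whose images under $F$ span $L$. Suppose an automorphism $h$ fixes $0,z_1,\dots,z_m$. By (1), $h'$ fixes $L$ pointwise, so $h'=I$. Then $F\circ h=F$, so $h$ is the identity near $0$, and hence on $D$. ∎

## 3. The non-transitive case

We use the fact that a symmetry fixing a point also fixes the gradient of any invariant function at that point. This is the observation behind the principle of symmetric criticality [P].

**Lemma 2.** *Let $n\ge2$, and let $K\subset U(n)$ be a compact group that is not transitive on $S$. Then there is a complex hyperplane $L$ through $0$ such that $I$ is the only element of $K$ fixing $L$ pointwise.*

*Proof.* Take $x,y\in S$ in different orbits. Average over $K$ a smooth real function on $\mathbb C^n$ that equals $0$ on $Kx$ and $1$ on $Ky$. This gives a smooth $K$-invariant function $u$ with $u(x)\ne u(y)$. Its Euclidean gradient satisfies
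$$\nabla u(kw)=k\,\nabla u(w)\qquad(k\in K,\ w\in\mathbb C^n).\tag{2}$$

Choose $z\in S$ with $\langle x,z\rangle$ and $\langle y,z\rangle$ both real. This is possible because it amounts to two homogeneous real linear equations in $2n\ge4$ unknowns. Exchanging $x$ and $y$ if necessary, assume $u(z)\neq u(x)$. Since $\langle x,z\rangle$ is real, $z$ and $x$ lie on a circle
$$c(t)=(\cos t)\,z+(\sin t)\,e,\qquad\text{where } e\in S,\ \langle e,z\rangle=0.$$
As $u\circ c$ is not constant, there is a $t$ with
$$\operatorname{Re}\langle\nabla u(c(t)),\dot c(t)\rangle\ne0.$$
On the other hand, $\langle c(t),\dot c(t)\rangle=0$. So the complex hyperplane $L=\dot c(t)^\perp$ contains $c(t)$ but not $\nabla u(c(t))$.

If $k\in K$ fixes $L$ pointwise, it fixes $c(t)$. By (2) it also fixes $\nabla u(c(t))$. This vector and $L$ span $\mathbb C^n$, so $k=I$. ∎

## 4. The transitive case

We keep the notation of Section 2.

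**Lemma 3.** *If $K$ is transitive on $S$, then $F$ is a biholomorphism of $D$ onto a ball.*

*Proof.* Let $R=\sup_D|F|$, so that $0<R\le M$. By connectedness and the maximum principle, the range of $|F|$ is $[0,R)$. By (1), $F(D)$ is a union of spheres about $0$. Hence $F(D)=B_R$.

Expand the local inverse of $F$ at $0$ as $G=\sum_{k\ge1}G_k$, where $G_k:\mathbb C^n\to\mathbb C^n$ is a homogeneous polynomial map of degree $k$. It suffices to show that this series converges locally uniformly on $B_R$. Indeed, the identity theorem then gives $G\circ F=\mathrm{id}$ on all of $D$, so $F:D\to B_R$ is a bijection with holomorphic inverse $G$.

Let $\sigma$ be the rotation-invariant probability measure on $S$, and put $\|G_k\|^2=\int_S|G_k|^2\,d\sigma$. For continuous $f$ on $S$, the function $\xi\mapsto\int_Hf(h'\xi)\,dh$ is constant on $S$ by transitivity. Integrating over $\xi$ shows that the constant is $\int_Sf\,d\sigma$. Also, the $G_k$ are mutually orthogonal in $L^2(\sigma)$, as the substitution $\xi\mapsto e^{i\theta}\xi$ shows. Therefore
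$$\int_H\langle G_j(h'w),G_k(h'w)\rangle\,dh=\delta_{jk}\,|w|^{2k}\|G_k\|^2\qquad(w\in\mathbb C^n).\tag{3}$$

Since $H$ is compact, $h(z)\to0$ uniformly in $h$ as $z\to0$. So for $z$ near $0$, (1) gives $h(z)=\sum_jG_j(h'F(z))$, with convergence uniform in $h$. For such $z$, (3) yields
$$\int_H\big\langle h(z),\,G_k(h'F(z))\big\rangle\,dh=|F(z)|^{2k}\|G_k\|^2.\tag{4}$$
Both sides of (4) are defined for all $z\in D$. Both are real-analytic there, being polynomials in $\overline{F(z)}$ with coefficients holomorphic in $z$. Since $D$ is connected, (4) holds throughout $D$.

Now $|h(z)|\le M$. By Cauchy–Schwarz and (3), the left side of (4) has modulus at most $M\,|F(z)|^k\|G_k\|$. Thus $|F(z)|^k\|G_k\|\le M$ for every $z\in D$, and so
$$\|G_k\|\le MR^{-k}.$$
For $r<R$, the $L^2$ norm of $G_k$ on $B_r$, with respect to normalized volume, is then at most $M(r/R)^k$. Hence $\sum G_k$ converges in $L^2(B_r)$ for every $r<R$. Its terms are holomorphic, so by the mean value inequality it converges locally uniformly on $B_R$. ∎

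## 5. Proof of the Theorem

**The ball.** Lemma 1 with $L=\mathbb C^n$ gives $s_0\le n+1$. Given any $n$ points of the ball, use (B) to move one of them to $0$. All $n$ points then lie in a complex hyperplane through $0$. The orthogonal reflection in that hyperplane is a nontrivial automorphism fixing them. So $s_0=n+1$ for the ball, and hence for every domain biholomorphic to it.

**Other domains, $n\ge2$.** If $D$ is not biholomorphic to the ball, then $K$ is not transitive on $S$, by Lemma 3. Lemma 2 supplies a hyperplane to which Lemma 1 applies, so $s_0(D)\le n$.

**Other domains, $n=1$.** Suppose $D$ is not biholomorphic to the disc. By (C) there is a covering $\pi:\mathbb H\to D$ by the upper half-plane. Its deck group $\Gamma$ is a nontrivial countable group of real Möbius maps acting freely on $\mathbb H$. The fixed points of its nontrivial elements therefore form a nonempty countable set $\Lambda\subset\mathbb R\cup\{\infty\}$.

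Call $z\in\mathbb H$ *bad* if some nontrivial automorphism of $D$ fixes $\pi(z)$. Such an automorphism lifts to a real Möbius map $g\ne\mathrm{id}$ whose fixed points are $z$ and $\bar z$. The map $g$ normalizes $\Gamma$, so it permutes $\Lambda$, and it fixes no point of $\Lambda$.

* If $|\Lambda|=1$, this is impossible, so there are no bad points.
* If $|\Lambda|=2$, we may assume $\Lambda=\{0,\infty\}$. Then $g(\zeta)=-a/\zeta$ with $a>0$, so every bad point is purely imaginary.
* If $|\Lambda|\ge3$, then $g$ is determined by its values at three chosen points of $\Lambda$. So there are only countably many possible $g$, and only countably many bad points.

In each case some $z\in\mathbb H$ is not bad. Then $\{\pi(z)\}$ is determining, and $s_0(D)\le1$. ∎
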